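\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{assumption}[Theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\A{\mathbb A}
\def\cE{\mathcal E}
\def\cZ{\mathcal Z}
\def\HS{{\rm HS}}
\def\loc{{\rm loc}}
\def\e{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Stationary measures for the stochastic Schr\"odinger equation\\ with any power, with or without damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the defocusing Schr\"odinger equation in $\R^d$ with an additive noise. We construct ergodic stationary martingale solutions for every power, in every dimension, and for every damping coefficient, including zero. If $d\le3$, the noise only needs to take values in $H^1$. For large powers in higher dimensions we assume more regularity, and we show that such an assumption cannot be dropped in general. For the energy-critical power and positive damping, we prove that the Markov semigroup on $H^1$ is asymptotically compact and has an ergodic invariant measure.
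\end{abstract}

\noindent{\em Mathematics Subject Classification\/}: 35Q55, 60H15, 37L40

\noindent{\em Keywords:\/} Invariant measures, stationary solutions, stochastic Schr\"odinger equation, critical and supercritical powers, Morawetz estimate, asymptotic compactness

\section{Introduction}

This paper concerns the statistically steady states of the equation
\begin{equation}\label{eq}
 du+(\lambda u+i\Delta u-i|u|^{2\sigma}u)\,dt=\Phi\,dW_t
\end{equation}
in $\R^d$. Ekren, Kukavica, and Ziane proved in \cite{EKZ} that an invariant measure exists when the noise takes values in $H^1$, the damping $\lambda$ is positive, and the power is energy-subcritical, that is, $(d-2)\sigma<2$. We extend their theorem in two ways. First, we show that \eqref{eq} has a stationary martingale solution for all $\sigma>0$ and all $\lambda\ge0$. The hypothesis on the noise is that of \cite{EKZ} whenever $(d-3)\sigma\le2$, and thus for all powers if $d\le3$. Second, for the critical power $\sigma=2/(d-2)$, $d\ge3$, and $\lambda>0$, we obtain the conclusions of \cite{EKZ} in their original strong form: the Markov semigroup on $H^1$ is asymptotically compact, and its invariant measures form a nonempty compact set.

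For subcritical powers and positive damping, the long time behavior has been studied extensively. Invariant measures were also constructed in \cite{K,BFZ1}. Uniqueness and mixing on compact domains were obtained in \cite{DO,LLS}. In the whole space, uniqueness was proven for large damping in \cite{BFZ2,NS}, and for any positive damping by Nersesyan and Pan \cite{NP}, who treat the cubic equation on the line and measures carried by $H^2$. For the critical power, Oh and Okamoto \cite{OO} extended the global well-posedness theory of \cite{DD} to dimensions $3\le d\le6$ (cf.~also \cite{Z} for multiplicative noise). Stationary states of the undamped equation have been obtained by sending the dissipation and the noise to zero together \cite{KS,FZ,Sy}, in \cite{Sy} for supercritical powers. The limiting equation in these works is deterministic, while here the noise stays fixed. We are not aware of an earlier existence result for \eqref{eq} in $\R^d$ with $(d-2)\sigma\ge2$, or with $\lambda=0$ and $\Phi\ne0$.

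The principal obstacle is the energy supplied by the noise. Its rate contains the term $\int|u|^{2\sigma}\rho\,dx$, where $\rho(x)$ is the variance of the noise at $x$. The usual argument bounds this term by the embedding $H^1\subset L^{2\sigma+2}$ and then absorbs it in the damping. The first step fails for supercritical powers, and the second fails for $\lambda=0$.

We use instead the radiation of waves to infinity. The Morawetz functional \cite{LS} is dominated by the energy and is damped at the same rate. As a consequence, the mean energy in any ball of radius $r$ is at most a multiple of $r$ times the rate of energy supply, whatever the value of $\lambda$. In turn, the Fefferman--Phong inequality \cite{F,SW} bounds the rate of supply by a power less than one of this Morrey norm. The two estimates close (cf.~Lemma~\ref{L.local}). The passage from there to a stationary martingale solution combines a Lipschitz truncation, as in \cite{St}, with a compactness argument in the spirit of Flandoli and G\c{a}tarek \cite{FG}.

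For the critical power we follow \cite{EKZ} in using the energy equation method of Ball \cite{B}. The abstract criterion of \cite{EKZ} does not apply, since the potential energy is no longer $L^2$-continuous on bounded sets of $H^1$. We show that the solution depends weakly continuously on its initial datum (cf.~\cite{BG} for the critical wave equation) and observe that the noncompact term has a favorable sign.

Two questions are left open. When $(d-2)\sigma>2$ or $\lambda=0$, we do not prove that our stationary solutions are determined by their initial values, nor that they are Markov. Note in this connection that smooth solutions of the deterministic supercritical equation may blow up \cite{MRRS,O}. Also, we do not find the exact range of powers for which an $H^1$ noise suffices if $d\ge4$. It suffices for $(d-3)\sigma\le2$. For $(d-4)\sigma>2$ and $\lambda>0$ there may be no solution of the kind we construct, and for $(d-6)\sigma>6$ there may be no stationary solution at all.

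In Section~\ref{sec3}, we state the two main theorems and derive them from two lemmas, which are proven in Sections~\ref{sec4} and~\ref{sec5}. Section~\ref{sec6} contains the counterexamples. Ergodic measures are obtained in the last section.

\section{Notations}

We regard $L^2=L^2(\R^d;\mathbb C)$ as a real Hilbert space, with $(u,v)=\re\int u\bar v\,dx$, and fix an orthonormal basis $\{e_j\}$. The space $H^1$ carries the product $(u,v)_{H^1}=(u,v)+(\nabla u,\nabla v)$. For a Hilbert space $H$, we denote by $\HS(L^2;H)$ the real-linear operators with $\|\Phi\|_{\HS(L^2;H)}^2=\sum_j\|\Phi e_j\|_H^2<\infty$. The open ball with center $x_0$ and radius $r$ is $B_r(x_0)$, and $B_r=B_r(0)$. A radius $r$ is called \emph{admissible} if $r>0$ when $d\ge3$, and if $r\ge1$ when $d\le2$. A \emph{weight} is a smooth real function on $\R^d$ whose derivatives of orders one to four are bounded. We write
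\[
 F(z)=|z|^{2\sigma}z,\qquad p=2\sigma+2,\qquad p'=\frac p{p-1},\qquad \gamma=\frac{\sigma}{\sigma+1},\qquad \alpha=\frac{(d-1)\gamma}2 .
\]
Finally, $\cZ$ is the Polish space $C(\R;H^{-d}_{\loc}(\R^d))$. Note that $L^1_\loc\subset H^{-d}_\loc$.

\section{The Schr\"odinger equation}\label{sec3}

Let $W_t=\sum_je_j\beta^j_t$, where the $\beta^j$ are independent real Brownian motions, and set
\[
 \phi_j=\Phi e_j,\qquad \rho=\sum_j|\phi_j|^2 .
\]

\begin{assumption}\label{A}
i) $d\ge1$, $\sigma>0$, and $\lambda\ge0$.\\
ii) $\Phi\in\HS(L^2;H^{1\vee\alpha})$.
\end{assumption}

If $(d-3)\sigma\le2$, then $\alpha\le1$ and (ii) reads $\Phi\in\HS(L^2;H^1)$. In all cases $\alpha<(d-1)/2$.

We embed \eqref{eq} in a family of equations. For $1\le N\le\infty$ and $y\ge0$, let
\[
 \theta_N(y)=\frac y{1+y/N},\qquad f_N=\theta_N^\sigma,\qquad G_N(y)=\int_0^yf_N,\qquad \Pi_N(y)=yf_N(y)-G_N(y),
\]
and consider
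\begin{equation}\label{eqN}
 du+(\lambda u+i\Delta u-iF_N(u))\,dt=\Phi\,dW_t,\qquad F_N(z)=f_N(|z|^2)z .
\end{equation}
For $N=\infty$ this is \eqref{eq}, and we then omit the index $N$. The functions $\theta_N$ and $G_N$ increase with $N$. Since $0\le yf_N'\le\sigma f_N$ and $\Pi_N'=yf_N'\ge\theta_Nf_N'$, we have
\begin{equation}\label{pt1}
 0\le F_N'(z)\le(2\sigma+1)f_N(|z|^2),\qquad yf_N\le(\sigma+1)G_N,\qquad \Pi_N\ge\gamma\,\theta_N^{\sigma+1},
\end{equation}
where $F_N'(z)$ is viewed as a symmetric real $2\times2$ matrix. Moreover, $y\le2\theta_N(y)$ for $y\le N$, and $\theta_N(y)\ge N/2$ for $y\ge N$. Hence
\begin{equation}\label{pt2}
 y\le2\theta_N+CN^{-\sigma}G_N,\qquad y^{1/2}f_N\le2\theta_N^{\sigma+1/2}+CN^{-1/2}G_N .
\end{equation}
We use the functionals
\begin{align*}
 \cE_N(v)&=\frac12\|v\|_{H^1}^2+\frac12\int G_N(|v|^2)\,dx,\\
 Q_N(v)&=\frac12\|\Phi\|_{\HS(L^2;H^1)}^2+\frac12\sum_j(F_N'(v)\phi_j,\phi_j)
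\end{align*}
and, for a weight $a$,
\begin{align*}
 I_a(v)&=\im\int v\,\nabla a\cdot\nabla\bar v\,dx,\\
 D_{a,N}(v)&=\int\Bigl(2\sum_{k,l}\partial_{k}\partial_la\,\re(\partial_kv\,\partial_l\bar v)+\Delta a\,\Pi_N(|v|^2)-\frac12\Delta^2a\,|v|^2\Bigr)dx .
\end{align*}
In particular, $\cE(v)=\frac12\|v\|_{H^1}^2+\frac1p\|v\|_{L^p}^p$. The Hamiltonian is displayed in \cite{EKZ} with a minus sign in front of the potential energy. The equation \eqref{eq} is defocusing, however, and we use the sign which matches it.

We speak of the \emph{critical case} when $d\ge3$, $\sigma=2/(d-2)$, $\lambda>0$, $\Phi\in\HS(L^2;H^1)$, and $N=\infty$. The next statement collects the basic properties of solutions. It is proven in Section~\ref{sec4} for $N<\infty$ and in Section~\ref{sec5} in the critical case, where uniqueness refers to the Strichartz class defined there.

\begin{Proposition}\label{P.ito}
Let Assumptions~\ref{A} hold, and suppose either that $N<\infty$ or that we are in the critical case. For every $u_0\in H^1$, the equation \eqref{eqN} has a unique global solution with continuous paths in $H^1$, and
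\begin{equation}\label{energy}
 d\cE_N(u_t)=\Bigl(Q_N(u_t)-2\lambda\cE_N(u_t)-\lambda\int\Pi_N(|u_t|^2)\,dx\Bigr)dt+\sum_j\cE_N'(u_t)\phi_j\,d\beta^j_t .
\end{equation}
If $N<\infty$, then also, for every weight $a$,
\begin{align}
 d\|u_t\|_{L^2}^2&=\Bigl(\int\rho\,dx-2\lambda\|u_t\|_{L^2}^2\Bigr)dt+2\sum_j(u_t,\phi_j)\,d\beta_t^j,\label{mass}\\
 dI_a(u_t)&=\Bigl(D_{a,N}(u_t)-2\lambda I_a(u_t)+\sum_jI_a(\phi_j)\Bigr)dt+\sum_jI_a'(u_t)\phi_j\,d\beta^j_t .\label{mor}
\end{align}
All the stochastic integrals are martingales.
\end{Proposition}

\subsection{The semigroup and stationary solutions}

In the critical case, pathwise uniqueness makes $P_t(u_0,\cdot)=\PP(u_t\in\cdot)$ a Markov transition function on $H^1$. A probability measure $\mu$ is \emph{invariant} if $\mu P_t=\mu$ for all $t\ge0$. Where uniqueness is not available, we use the customary substitute (cf.~\cite{FG}).

\begin{definition}\label{D}
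A process $\{u_t\}_{t\in\R}$ with paths in $\cZ$ is a \emph{stationary (martingale) solution} of \eqref{eq} if the following conditions hold.\\
i) The law of $u$ is invariant under time shifts.\\
ii) $\E\int_B(|\nabla u_0|^2+|u_0|^p)\,dx<\infty$ for every ball $B$.\\
iii) The process
\[
 w_t=u_t-u_0+\int_0^t(\lambda u_s+i\Delta u_s-iF(u_s))\,ds,\qquad t\ge0,
\]
has the law of $\Phi W$ and is independent of $\{u_t\}_{t\le0}$.\\
The law of $u_0$ is then called a \emph{stationary measure}.
\end{definition}

By (i), the independence in (iii) holds with any starting time. Thus $w$ is a Wiener process in the filtration generated by $u$.

\subsection{Main results}

\begin{Theorem}\label{T1}
Under Assumptions~\ref{A}, the equation \eqref{eq} has a stationary solution such that
\begin{equation}\label{morrey}
 \E\int_{B_r(x_0)}\bigl(|\nabla u_0|^2+|u_0|^{2\sigma+2}\bigr)dx\le Cr
\end{equation}
for all $x_0\in\R^d$ and all admissible $r$. If $\lambda>0$, then in addition $\E[\cE(u_0)]\le C/\lambda$, and the paths of $u$ are weakly continuous in $H^1\cap L^{2\sigma+2}$. The constant $C$ depends only on $d$, $\sigma$, and $\|\Phi\|_{\HS(L^2;H^{1\vee\alpha})}$.
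\end{Theorem}

\begin{Theorem}\label{T2}
Let $d\ge3$, $\sigma=2/(d-2)$, $\lambda>0$, and $\Phi\in\HS(L^2;H^1)$. Then $P_t$ is a Feller semigroup on $H^1$ and has an invariant measure.
\end{Theorem}

Each theorem rests on one lemma.

\begin{Lemma}\label{L.local}
Let Assumptions~\ref{A} hold, let $1\le T\le N^\sigma<\infty$, and let $u$ solve \eqref{eqN} with $u_0=0$. Write $\A[g]=T^{-1}\int_0^T\E[g(u_t)]\,dt$. Then
\begin{equation}\label{b1}
 \A[Q_N]+\lambda\A[\cE_N]+\frac1T\sup_{t\le T}\E[\cE_N(u_t)]\le C
\end{equation}
and, for all $x_0$ and all admissible $r$,
\begin{equation}\label{b2}
 \A\Bigl[\int_{B_r(x_0)}\bigl(|\nabla u|^2+\theta_N(|u|^2)^{\sigma+1}\bigr)dx\Bigr]\le Cr .
\end{equation}
Here $C$ depends only on $d$, $\sigma$, and $\|\Phi\|_{\HS(L^2;H^{1\vee\alpha})}$.
\end{Lemma}

\begin{Lemma}\label{L.tight}
In the critical case, the following statements hold.\\
i) If $u_0^n\to u_0$ weakly in $H^1$, then the corresponding solutions satisfy, for every $T>0$,
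\begin{equation}\label{defect}
 \limsup_n\E\|u^n_T-u_T\|_{H^1}^2\le2e^{-2\lambda T}\Bigl(\limsup_n\cE(u_0^n)-\cE(u_0)\Bigr).
\end{equation}
ii) Let $t_n\to\infty$, and let $\nu^n$ be probability measures on $H^1$ with $\lim_{R\to\infty}\sup_n\nu^n(\|v\|_{H^1}>R)=0$. Then $\{\nu^nP_{t_n}\}$ is tight on $H^1$.
\end{Lemma}

Unlike its subcritical counterpart in \cite{EKZ}, part (ii) needs no moments of the initial laws. We first deduce the theorems from the lemmas.

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Step 1: Approximately stationary processes.} For $n\ge1$, choose $N=N_n<\infty$ with $N^{\sigma\wedge1/2}\ge3n^2$. Let $u^n$ and $\A$ be the solution and the average in Lemma~\ref{L.local} for $T=3n$. Extend $u^n$ and $W$ by zero to negative times. Choose $T_n\in[n,2n]$ such that
\begin{equation}\label{Tn}
 \E[\cE_N(u^n_{T_n})]\le3\A[\cE_N].
\end{equation}
Let $\tau_n$ be uniformly distributed on $[0,T_n]$ and independent of $W$, and set
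\[
 v^n_t=u^n_{\tau_n+t},\qquad w^n_t=\Phi W_{\tau_n+t}-\Phi W_{\tau_n}.
\]
Then
\begin{equation}\label{eqv}
 v^n_t-v^n_0+\int_0^t(\lambda v^n_s+i\Delta v^n_s-iF_N(v^n_s))\,ds=w^n_t,\qquad t\in\R .
\end{equation}
The process $\{w_t^n\}_{t\ge0}$ has the law of $\Phi W$ and is independent of $\{v^n_t\}_{t\le0}$. The laws of $v^n$ and $v^n_{h+\cdot}$ differ by at most $|h|/n$ in total variation. Also, for $g\ge0$,
\begin{equation}\label{avg}
 \E[g(v^n_t)]\le3\A[g],\qquad 0\le t\le n,
\end{equation}
and the same bound holds for $t<0$ if $g(0)=0$.

\emph{Step 2: Tightness.} Fix $L\ge1$ and let $n\ge L$. By \eqref{b1} and the choice of $N$,
\[
 (N^{-\sigma}+N^{-1/2})\,\E\int G_N(|v^n_t|^2)\,dx\le C/n,\qquad |t|\le L .
\]
Together with \eqref{pt2}, \eqref{b2}, and \eqref{avg}, this shows that $\E\|v^n_t\|^2_{H^1(B_L)}\le C_L$ for $|t|\le L$. It also shows that, on $\Omega\times[-L,L]\times B_L$, the function $|F_N(v^n)|$ is dominated by the sum of a sequence bounded in $L^{p'}$ and a sequence tending to zero in $L^1$. Hence $F_N(v^n)$ is uniformly integrable there.

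By \eqref{eqv}, the functions $\|\partial_t(v^n-w^n)\|_{H^{-d}(B_L)}$ are then uniformly integrable on $\Omega\times[-L,L]$. Therefore the expected modulus of continuity of $v^n-w^n$ in $H^{-d}(B_L)$ tends to zero uniformly in $n$. The sequence $w^n$ is tight in $C(\R;H^1)$, since on $[-L,L]$ its law is within $L/n$ in total variation of the law of a two-sided Wiener process. For each $t$, the sequence $v_t^n$ is tight in $H^{-d}_\loc$ by Rellich's theorem. Thus $v^n$ is tight in $\cZ$ by the Arzel\`a--Ascoli theorem. By interpolation, a relatively compact subset of $\cZ$ which is bounded in $L^2_\loc(\R;H^1_\loc)$ is relatively compact in $L^2_\loc(\R^{1+d})$. So $v^n$ is also tight in $\cZ\cap L^2_\loc(\R^{1+d})$.

\emph{Step 3: The limit.} By Skorokhod's theorem, after passing to a subsequence and changing the probability space, $(v^n,w^n)\to(u,w)$ almost surely in these topologies. Since $F_N\to F$ locally uniformly on $\mathbb C$, Vitali's theorem gives $F_{N}(v^n)\to F(u)$ in $L^1(\Omega\times[-L,L]\times B_L)$. We may thus pass to the limit in \eqref{eqv}. Independence is preserved under convergence in law, so Step~1 yields (i) and (iii) of Definition~\ref{D}.

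For a fixed $N'<\infty$ and a ball $B$, the functionals $\int_B(|\nabla v|^2+\theta_{N'}(|v|^2)^{\sigma+1})\,dx$ and $\cE_{N'}(v)$, extended by $+\infty$, are lower semicontinuous on $H^{-d}_\loc$. They increase with $N'$. We apply \eqref{avg} at $t=0$, Lemma~\ref{L.local}, and Fatou's lemma, and then let $N'\to\infty$. This gives \eqref{morrey} and, for $\lambda>0$, the bound $\E[\cE(u_0)]\le C/\lambda$.

Finally, let $\lambda>0$. By \eqref{energy}, the process $\cE_N(v^n_t)$, $t\ge0$, is dominated by a nonnegative submartingale, namely the sum of $\cE_N(v_0^n)+\int_0^tQ_N(v^n_s)\,ds$ and a martingale starting at zero. Doob's inequality, \eqref{b1}, and \eqref{avg} give
\[
 \PP\Bigl(\sup_{0\le t\le1}\cE_N(v^n_t)>R\Bigr)\le\frac{C(1+\lambda^{-1})}R .
\]
By the same semicontinuity, $\sup_{0\le t\le1}\cE(u_t)$ obeys this bound too. By stationarity, the paths of $u$ are locally bounded in $H^1\cap L^p$. Being continuous in $H^{-d}_\loc$, they are weakly continuous in $H^1\cap L^p$.
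\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If $u_0^n\to u_0$ strongly in $H^1$, the right side of \eqref{defect} vanishes. This is the Feller property. By Lemma~\ref{L.tight}(ii) and the continuity of paths, every sequence in $\{P_t(0,\cdot):t\ge0\}$ has a weakly convergent subsequence. This family is therefore tight, and so are its time averages. The Krylov--Bogolyubov theorem provides an invariant measure.
\end{proof}

\section{A uniform bound on the local energy}\label{sec4}

\begin{proof}[Proof of Proposition~\ref{P.ito} for $N<\infty$]
Set
\begin{equation}\label{z}
 U_t=e^{-t(\lambda+i\Delta)},\qquad z_t=\int_0^tU_{t-s}\Phi\,dW_s .
\end{equation}
The process $z$ is continuous in $H^1$, and $\sup_{t\le T}\|z_t\|_{H^1}$ has all moments. The derivative $F_N'$ is bounded and H\"older continuous. Hence $F_N$ is Lipschitz on $L^2$, and continuous with linear growth on $H^1$. The Picard iterates for the Duhamel formula converge in $C([0,T];L^2)$ and stay bounded in $H^1$ by $C_{N,T}(\|u_0\|_{H^1}+\sup_{t\le T}\|z_t\|_{H^1})$. The limit is the unique solution, and the Duhamel formula shows that it is continuous in $H^1$. The same bound makes the stochastic integrals martingales.

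The functionals $\cE_N$, $\|\cdot\|_{L^2}^2$, and $I_a$ are $C^2$ on $H^1$, with derivatives uniformly continuous on bounded sets. We apply It\^o's formula to their values at $u^\e=e^{\e\Delta}u$, which satisfies
\[
 du^\e=\bigl(-i\Delta u^\e+iF_N(u^\e)\bigr)dt-\lambda u^\e dt+iR^\e dt+e^{\e\Delta}\Phi\,dW_t,
 \qquad R^\e=e^{\e\Delta}F_N(u)-F_N(u^\e).
\]
The first term on the right does not contribute to $\cE_N$ or to the mass. Integration by parts shows that it contributes $D_{a,N}(u^\e)$ to $I_a$; this is the Morawetz identity. Since $R^\e\to0$ and $u^\e\to u$ in $C([0,T];H^1)$, we obtain \eqref{energy}--\eqref{mor} as $\e\to0$. For the damping term in \eqref{energy} we used $\cE_N'(v)v=2\cE_N(v)+\int\Pi_N(|v|^2)\,dx$.
\end{proof}

The next lemma takes the place of the Sobolev embedding.

\begin{Lemma}\label{L.trace}
Let $m\ge0$ satisfy $\int_{B_r(x_0)}m\,dx\le Kr$ for all $x_0$ and all admissible $r$. Then
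\[
 \int m^\gamma|\phi|^2\,dx\le C(d,\sigma)K^\gamma\|\phi\|_{H^{1\vee\alpha}}^2 .
\]
\end{Lemma}

\begin{proof}
If $d\le2$, then on each unit cube $\mathcal Q$ the H\"older and Sobolev inequalities give $\int_{\mathcal Q}m^\gamma|\phi|^2\le K^\gamma\|\phi\|^2_{L^p(\mathcal Q)}\le CK^\gamma\|\phi\|_{H^1(\mathcal Q)}^2$, and we sum over a tiling. For $d\ge3$, we use the Fefferman--Phong inequality in its fractional form \cite[Theorem~1]{SW}: if $0<\alpha<d/2$, $q>1$, and $V\ge0$, then
\[
 \int V|\phi|^2\,dx\le C(d,\alpha,q)\,\sup_{x_0,\,r>0}\Bigl\{r^{2\alpha}\Bigl(r^{-d}\int_{B_r(x_0)}V^q\,dx\Bigr)^{1/q}\Bigr\}\,\|(-\Delta)^{\alpha/2}\phi\|_{L^2}^2 .
\]
Take $V=m^\gamma$ and $q=1/\gamma$. Since $2\alpha=(d-1)\gamma$, the supremum is at most $K^\gamma$.
\end{proof}

\subsection{Proof of Lemma~\ref{L.local}}

Let $J=\A[Q_N]$. This number is finite because $f_N$ is bounded.

\emph{Step 1: The Morawetz term is controlled by $J$.} By \eqref{energy},
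\begin{equation}\label{e1}
 \E[\cE_N(u_t)]+2\lambda\int_0^t\E[\cE_N(u_s)]\,ds\le TJ,\qquad t\le T .
\end{equation}
Take $a(x)=(r^2+|x-x_0|^2)^{1/2}$. Since $|\nabla a|\le1$, we have $|I_a(v)|\le\frac12\|v\|_{H^1}^2\le\cE_N(v)$ and $\sum_j|I_a(\phi_j)|\le J$. Thus \eqref{mor} and \eqref{e1} give
\begin{equation}\label{e2}
 \A[D_{a,N}]=\frac1T\Bigl(\E[I_a(u_T)]+2\lambda\int_0^T\E[I_a(u_t)]\,dt\Bigr)-\sum_jI_a(\phi_j)\le2J .
\end{equation}

\emph{Step 2: The local energy is controlled by the Morawetz term.} A computation shows that
\begin{gather*}
 \nabla^2a\ge\frac{r^2}{a^3}\,{\rm Id},\qquad \Delta a=\frac{d-1}a+\frac{r^2}{a^3},\\
 -\Delta^2a=\frac{(d-1)(d-3)}{a^3}+\frac{6(d-3)r^2}{a^5}+\frac{15r^4}{a^7}.
\end{gather*}
If $d\ge3$, then $\Delta^2a\le0$, and \eqref{pt1} implies
\begin{equation}\label{coercive}
 D_{a,N}(v)\ge\frac cr\int_{B_{2r}(x_0)}\bigl(|\nabla v|^2+\theta_N(|v|^2)^{\sigma+1}\bigr)dx .
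\end{equation}
This also holds for $N=\infty$. If $d\le2$ and $r\ge1$, then $a\ge1$ and $|\Delta^2a|\le Ca^{-2}\Delta a\le C$. By \eqref{pt2} and Young's inequality,
\[
 \frac12|\Delta^2a|\,y\le\frac\gamma2\,\Delta a\,\theta_N(y)^{\sigma+1}+Ca^{-2/\gamma}\Delta a+CN^{-\sigma}G_N(y).
\]
Here $a^{-2/\gamma}\Delta a\le Ca^{-3}$, whose integral is bounded uniformly in $r\ge1$. Hence \eqref{coercive} remains true for $d\le2$ once $C+CN^{-\sigma}\cE_N(v)$ is added to the left side. By \eqref{e1}, we have $N^{-\sigma}\A[\cE_N]\le N^{-\sigma}TJ\le J$. In every dimension, \eqref{e2} therefore gives
\begin{equation}\label{e3}
 \A\Bigl[\int_{B_r(x_0)}\bigl(|\nabla u|^2+\theta_N(|u|^2)^{\sigma+1}\bigr)dx\Bigr]\le C(1+J)\,r
\end{equation}
for all $x_0$ and all admissible $r$.

\emph{Step 3: $J$ is controlled by the local energy.} Let $m(x)=\A[\theta_N(|u(x)|^2)^{\sigma+1}]$. Jensen's inequality gives $\A[f_N(|u(x)|^2)]\le m(x)^\gamma$. By \eqref{pt1}, \eqref{e3}, and Lemma~\ref{L.trace},
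\[
 J\le C+C\sum_j\int m^\gamma|\phi_j|^2\,dx\le C+C(1+J)^\gamma .
\]
Since $\gamma<1$ and $J<\infty$, it follows that $J\le C$. Now \eqref{e1} and \eqref{e3} yield \eqref{b1} and \eqref{b2}.\qed

\section{Proofs of tightness for the critical equation}\label{sec5}

Throughout this section we are in the critical case, so that $p=2d/(d-2)$. Constants may depend on $\lambda$ and $\Phi$. With $q=2(d+2)/(d-2)$ and $\tilde q=2d(d+2)/(d^2+4)$, define for a compact interval $I$
\begin{align*}
 X(I)&=C(I;H^1)\cap L^2(I;W^{1,p}),& X'(I)&=L^2(I;W^{1,p'}),\\
 Y(I)&=L^q(I;W^{1,\tilde q}),& S(I)&=L^q(I\times\R^d).
\end{align*}
Interpolation and the Sobolev inequality give $X\subset Y\subset S$. By the Strichartz estimates \cite{KT}, the map $v\mapsto U_\cdot v$ is bounded from $H^1$ to $X$, and the Duhamel operator is bounded from $X'$ to $X$. The same statements hold with one derivative less. With $b=\min\{1,2\sigma\}$, we have $|F'(\zeta)-F'(\zeta')|\le C(|\zeta|+|\zeta'|)^{2\sigma-b}|\zeta-\zeta'|^b$. H\"older's inequality thus gives
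\begin{align}
 \|F(v)\|_{X'}&\le C\|v\|_S^{2\sigma}\|v\|_Y,\label{n1}\\
 \|F(v)-F(\tilde v)\|_{L^2L^{p'}}&\le C(\|v\|_S+\|\tilde v\|_S)^{2\sigma}\|v-\tilde v\|_{L^qL^{\tilde q}},\label{n2}\\
 \|F(v)-F(\tilde v)\|_{X'}&\le C(\|v\|_Y+\|\tilde v\|_Y)^{2\sigma+1-b}\|v-\tilde v\|_Y^b .\label{n3}
\end{align}
Also, $F$ is continuous from $S(I)$ to $L^2(I\times\R^d)$, since $q=2(2\sigma+1)$.

We rely on two theorems on the deterministic equation
\begin{equation}\label{det}
 \partial_tv+i\Delta v-iF(v)=0 .
\end{equation}
(G) \emph{Global bounds} \cite{CKSTT,RV,V}. For every $A$ there is $\Lambda(A)<\infty$ such that each datum with $H^1$ norm at most $A$ generates a global solution of \eqref{det} with $\|v\|_{S(\R)}\le\Lambda(A)$.

\smallskip\noindent
(S) \emph{Stability} \cite[Theorem~1.4]{TV}. For all $A$ and $\Lambda$ there is $\e>0$ with the following property. If $v\in X(I)$ satisfies $\|v\|_{L^\infty(I;H^1)}\le A$, $\|v\|_{S(I)}\le\Lambda$, and $\|\partial_tv+i\Delta v-iF(v)\|_{X'(I)}\le\e$, then the solution $\tilde v$ of \eqref{det} which agrees with $v$ at the left endpoint of $I$ satisfies $\|v-\tilde v\|_{S(I)}\le1$.

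\smallskip
The next lemma uses the perturbation argument of \cite{OO}. We give the proof because we need it in all dimensions, with damping, and uniformly in the initial datum.

\begin{Lemma}\label{L.path}
Let $z\in X([0,T])$ with $z_0=0$, and let $u_0\in H^1$. The equation
\begin{equation}\label{mild}
 u_t=U_tu_0+i\int_0^tU_{t-s}F(u_s)\,ds+z_t
\end{equation}
has a local solution in $X$. On any interval $[0,T']\subset[0,T]$ it has at most one solution in $Y$. If this solution satisfies $\sup_{t\le T'}\|u_t\|_{H^1}\le A$, then $\|u\|_{X([0,T'])}\le C(A,T,z)$. In particular, the solution continues as long as its $H^1$ norm stays bounded.
\end{Lemma}

\begin{proof}
On a short interval, $U_\cdot u_0+z$ is small in $Y$. By \eqref{n1} and \eqref{n2}, the right side of \eqref{mild} is then a contraction on a small closed ball of $Y$ with the metric of $L^qL^{\tilde q}$. Every solution in $Y$ lies in $X$ by \eqref{n1}. Uniqueness follows from \eqref{n2}, used on consecutive intervals on which both solutions are small in $S$.

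To prove the bound, let $I=[t_0,t_1]\subset[0,T']$ satisfy $|I|+\|z\|_{Y(I)}\le\delta\le1$. The function $v_t=e^{\lambda(t-t_0)}(u_t-z_t)$ satisfies $\|v\|_{L^\infty(I;H^1)}\le A'$, where $A'=e^\lambda(A+\|z\|_{C([0,T];H^1)})$, and
\[
 \partial_tv+i\Delta v-iF(v)=ig,\qquad g=e^{\lambda(t-t_0)}F(u)-F(v).
\]
Let $\Lambda=\Lambda(A')$, and suppose that $\|v\|_{S(I')}\le\Lambda+2$ on some $I'=[t_0,t]\subset I$. Then $\|u\|_{S(I')}\le\Lambda+C$. On each subinterval of $I'$, the Strichartz estimates and \eqref{n1} give
\[
 \|u\|_Y\le CA'+1+C\|u\|_S^{2\sigma}\|u\|_Y .
\]
Dividing $I'$ into $C(A')$ subintervals on which $C\|u\|_S^{2\sigma}\le1/2$, we get $\|u\|_{Y(I')}\le C(A')$. Hence $\|u-v\|_{Y(I')}\le C(A')\delta$, and $\|g\|_{X'(I')}\le C(A')\delta^b$ by \eqref{n1} and \eqref{n3}. If $\delta=\delta(A')$ is small, then (G) and (S) imply $\|v\|_{S(I')}\le\Lambda+1$. By continuity in $t$, these bounds hold with $I'=I$.

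The interval $[0,T']$ is covered by $C(A,T,z)$ such intervals $I$. This bounds $u$ in $Y$, and then in $X$. If $u$ is bounded in $H^1$ on $[0,T^*)$, we conclude that $F(u)\in X'([0,T^*])$. Thus $u$ extends continuously to $T^*$, and the local construction can be restarted there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.ito} in the critical case]
The process $z$ in \eqref{z} is Gaussian. By Minkowski's inequality and the endpoint Strichartz estimate,
\[
 \E\|z_t\|_{L^p}^p\le C\int\Bigl(\sum_j\int_0^t|U_s\phi_j|^2ds\Bigr)^{p/2}dx\le C\Bigl(\sum_j\int_0^t\|U_s\phi_j\|_{L^p}^2ds\Bigr)^{p/2}\le C,
\]
and likewise for $\nabla z_t$. Hence $z\in X([0,T])$ almost surely. Lemma~\ref{L.path} gives a unique maximal solution on an interval $[0,T^*)$, and it is adapted.

On compact subintervals of $[0,T^*)$, we derive \eqref{energy} as in Section~\ref{sec4}. The error term is
\[
 \int_0^t\bigl((u^\e,iR^\e)_{H^1}+(F(u^\e),iR^\e)\bigr)ds .
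\]
It tends to zero because $u^\e\to u$ in $X$, so that $F(u^\e)$ is bounded in $L^2_{t,x}$ and $R^\e\to0$ in $X'\cap L^2_{t,x}$.

The H\"older and Sobolev inequalities give $\rho\in L^{p/2}$ and
\[
 Q(v)\le C(1+\cE(v))^\gamma,\qquad \sum_j|\cE'(v)\phi_j|^2\le C(1+\cE(v))^{1+\gamma}.
\]
Let $V_k=(1+\cE)^k$ for $k\in\mathbb N$. By It\^o's formula and $\gamma<1$, the drift of $V_k(u_t)$ is at most $\lambda(C_k-V_k(u_t))$. Stopping when $V_1$ reaches $R$, we get
\begin{equation}\label{sup}
 \PP\Bigl(\sup_{t<T\wedge T^*}V_1(u_t)>R\Bigr)\le\frac{V_1(u_0)+CT}R .
\end{equation}
Thus $T^*=\infty$ by Lemma~\ref{L.path}. Localization and Fatou's lemma also give
\begin{equation}\label{lyap}
 \E[V_k(u_t)]\le e^{-\lambda t}V_k(u_0)+C_k,
\end{equation}
which shows that the stochastic integral in \eqref{energy} is a martingale.
\end{proof}

\subsection{Proof of Lemma~\ref{L.tight}}

\emph{Proof of (i).} We first show that $u^n\to u$ in probability in $C([0,T];L^2_\loc)$. Fix $A$ and a realization of $z$, and consider any subsequence along which $\sup_{t\le T}\|u^n_t\|_{H^1}\le A$. It is bounded in $Y$ by Lemma~\ref{L.path}, and $\partial_t(u^n-z)$ is bounded in $L^\infty(0,T;H^{-1})$. Hence a further subsequence converges in $C([0,T];L^2_\loc)$ to some $\tilde u\in Y$. For each $t$, we have $F(u^n_t)\to F(\tilde u_t)$ weakly in $L^{p'}\subset H^{-1}$, with a uniform bound. So $\tilde u$ solves \eqref{mild}, and $\tilde u=u$ by uniqueness. This proves that, almost surely, the distance from $u^n$ to $u$, multiplied by the indicator of $\{\sup_{t\le T}\|u_t^n\|_{H^1}\le A\}$, tends to zero. The claim now follows from \eqref{sup}.

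By this convergence and \eqref{lyap}, for each $t\le T$ we have $u^n_t\to u_t$ weakly in $L^2(\Omega;H^1)$ and in $L^p(\Omega\times\R^d)$. Similarly, $F'(u_t^n)$ is bounded in $L^{1/\gamma}(\Omega\times\R^d)$ and converges locally in measure, so it converges weakly to $F'(u_t)$. The exponent dual to $1/\gamma$ is $p/2$, and $\rho\in L^{p/2}$. Therefore $\E[Q(u^n_t)]\to\E[Q(u_t)]$, boundedly in $t$. By \eqref{energy},
\[
 \E[\cE(u^n_T)]=e^{-2\lambda T}\cE(u^n_0)+\int_0^Te^{-2\lambda(T-t)}\,\E\bigl[Q(u^n_t)-\lambda\gamma\|u^n_t\|_{L^p}^p\bigr]dt,
\]
and $u$ satisfies the same identity. The $L^p$ norm enters with a negative sign. Weak lower semicontinuity and Fatou's lemma thus give
\[
 \limsup_n\E[\cE(u^n_T)]-\E[\cE(u_T)]\le e^{-2\lambda T}\Bigl(\limsup_n\cE(u_0^n)-\cE(u_0)\Bigr).
\]
On the other hand, the weak convergence at time $T$ implies
\[
 \E\|u_T^n-u_T\|_{H^1}^2=\E\|u^n_T\|_{H^1}^2-\E\|u_T\|_{H^1}^2+o(1)\le2\E[\cE(u^n_T)]-2\E[\cE(u_T)]+o(1),
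\]
and \eqref{defect} follows.

\emph{Proof of (ii).} Let $0<\e<1$. By the hypothesis and \eqref{lyap}, there is $R$ such that $\nu^nP_t(\cE>R)\le\e$ for all $n$ and $t$. Choose $T$ with $2Re^{-2\lambda T}<\e^4$, and consider the set
\[
 \mathcal K=\{u_T:\ \cE(u_0)\le R\}\subset L^2(\Omega;H^1).
\]
By (i) and weak compactness, every sequence in $\mathcal K$ has a subsequence lying in an open ball of radius $\e^2$. Hence $\mathcal K$ has no infinite $2\e^2$-separated subset, and it is covered by finitely many balls of radius $2\e^2$. Let $\xi_1,\dots,\xi_l$ be their centers, and choose a compact set $K\subset H^1$ with $\PP(\xi_k\notin K)\le\e$ for all $k\le l$. Denote by $K^\e$ its closed $\e$-neighborhood. Chebyshev's inequality gives $P_T(v,K^\e)\ge1-\e-4\e^2$ whenever $\cE(v)\le R$. By the Markov property,
\[
 \nu^nP_{t_n}(K^\e)\ge1-6\e
\]
if $t_n\ge T$. After enlarging $K$, this holds for all $n$. Now replace $\e$ by $2^{-k}\e$, $k\ge1$, and intersect the resulting sets. The intersection is closed and totally bounded, hence compact, and each $\nu^nP_{t_n}$ gives it mass at least $1-6\e$.\qed

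\section{Necessity of a condition on the noise}\label{sec6}

In this section, we show that Assumption~\ref{A}(ii) cannot be replaced by $\Phi\in\HS(L^2;H^1)$ for all $d$ and $\sigma$. We start with two properties of stationary solutions.

\begin{Lemma}\label{L.flux}
Let $\Phi\in\HS(L^2;H^1)$. Every stationary solution satisfies
\begin{equation}\label{flux}
 2\lambda\,\E\int\chi|u_0|^2\,dx=2\,\E[I_\chi(u_0)]+\int\chi\rho\,dx
\end{equation}
for all real $\chi\in C_c^\infty(\R^d)$. If $\E\|u_0\|_{H^1}^2<\infty$, then \eqref{flux} holds for all bounded weights $\chi$.
\end{Lemma}

\begin{proof}
Here the superscript $\e$ denotes convolution with a compactly supported mollifier. Apply It\^o's formula to $|u_t^\e(x)|^2$. By Definition~\ref{D}(ii), the drift is integrable and the stochastic integral is a martingale. Stationarity gives
\[
 2\,\E\re\bigl(\overline{u_0^\e}\,(\lambda u_0^\e+i\Delta u_0^\e-iF(u_0)^\e)\bigr)=\sum_j|\phi_j^\e|^2 .
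\]
We multiply by $\chi$, integrate by parts, and let $\e\to0$. The nonlinear term tends to $\E(\chi u_0,iF(u_0))=0$, since $u_0\in L^p(\Omega\times B)$ and $F(u_0)\in L^{p'}(\Omega\times B)$ for every ball $B$. The last assertion follows by cutting off $\chi$ and using dominated convergence.
\end{proof}

\begin{Remark}
If $\lambda=0$ and $\Phi\ne0$, then \eqref{flux} with a cutoff at scale $R$ gives $\E\|u_0\|_{H^1(B_R)}^2\ge cR$ for large $R$. The mass supplied by the noise is carried to infinity, and the bound $\E[\cE(u_0)]<\infty$ in Theorem~\ref{T1} cannot extend to $\lambda=0$.
\end{Remark}

\begin{Lemma}\label{L.morineq}
If $\lambda>0$, the solution constructed in Theorem~\ref{T1} satisfies the Morawetz inequality
\begin{equation}\label{morineq}
 \E[D_a(u_0)]\le2\lambda\,\E[I_a(u_0)]-\sum_jI_a(\phi_j)\qquad\text{for all convex weights }a .
\end{equation}
\end{Lemma}

\begin{proof}
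We use the notation from the proof of Theorem~\ref{T1}. By \eqref{mor}, \eqref{Tn}, and \eqref{b1},
\[
 \E[D_{a,N}(v^n_0)]-2\lambda\,\E[I_a(v_0^n)]+\sum_jI_a(\phi_j)=\frac1{T_n}\E[I_a(u^n_{T_n})]\to0 .
\]
The sequence $v^n_0$ is bounded in $L^2(\Omega;H^1)$, and thus converges weakly to $u_0$ in this space. By \eqref{mass}, and by \eqref{flux} with $\chi=1$,
\[
 2\lambda\,\E\|v_0^n\|_{L^2}^2\le\int\rho\,dx=2\lambda\,\E\|u_0\|_{L^2}^2 .
\]
So $v_0^n\to u_0$ strongly in $L^2(\Omega;L^2)$. Hence $\E[I_a(v_0^n)]$ and the term containing $\Delta^2a$ converge. The Hessian term in $D_{a,N}$ is weakly lower semicontinuous since $a$ is convex, and Fatou's lemma applies to the term containing $\Pi_N$.
\end{proof}

\begin{Theorem}\label{T3}
i) Let $(d-6)\sigma>6$ and $\lambda\ge0$. There is $\Phi\in\HS(L^2;H^1)$ of rank one for which \eqref{eq} has no stationary solution.\\
ii) Let $(d-4)\sigma>2$ and $\lambda>0$. There is $\Phi\in\HS(L^2;H^1)$ of rank one for which no stationary solution satisfies both $\E[\cE(u_0)]<\infty$ and \eqref{morineq}.
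\end{Theorem}

\begin{proof}
We take $\Phi W=\phi\beta^1$ with a real $\phi\in H^1$ and suppose that a solution $u$ exists. Constants may depend on $u$ and $\lambda$. Let
\[
 h(x_0,r)=\E\int_{B_{2r}(x_0)}(|\nabla u_0|^2+|u_0|^p)\,dx .
\]
H\"older's inequality gives $\E\int_{B_{2r}(x_0)}|u_0|^2\le Cr^{d\gamma}h^{1-\gamma}$. We use \eqref{flux} with a standard cutoff between $B_r(x_0)$ and $B_{2r}(x_0)$ and obtain
\begin{equation}\label{source}
 \int_{B_r(x_0)}\phi^2\,dx\le Cr^{d\gamma}h(x_0,r)^{1-\gamma}+Cr^{d\gamma/2-1}h(x_0,r)^{1-\gamma/2}.
\end{equation}

\emph{Proof of (i).} The hypothesis means $d\gamma>6$. Choose $\kappa$ with $2<\kappa<d\gamma/2-1$. Let $\phi$ be compactly supported, smooth away from the origin, and equal to $|x|^{(\kappa-d)/2}$ on $B_1$. Then $\phi\in H^1$. For $x_0=0$ and $r\le1$, the quantity $h$ is bounded, and \eqref{source} reads $r^\kappa\le Cr^{d\gamma/2-1}$. This is false for small $r$.

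\emph{Proof of (ii).} The hypothesis means $(d-2)\gamma>2$. Hence the inequality
\begin{equation}\label{kappa}
 \kappa<\min\Bigl\{d\gamma,\ \frac{d\gamma}2-1+\Bigl(1+\frac\kappa2\Bigr)\Bigl(1-\frac\gamma2\Bigr)\Bigr\}
\end{equation}
holds for $\kappa=2$, and we may fix $\kappa>2$ for which it still holds. Let $r_n=4^{-n}$, $n\ge1$, and choose $L_n\ge r_n^{-\kappa}$ with $L_{n+1}\ge2L_n^2$. Fix a unit vector $\omega$ and a real $\psi\in C_c^\infty(B_1)$ with $\|\psi\|_{L^2}=1$, and set
\[
 x_n=L_n^2\,\omega,\qquad \phi(x)=\sum_nr_n^{(\kappa-d)/2}\,\psi\Bigl(\frac{x-x_n}{r_n}\Bigr).
\]
The terms have disjoint supports, and $\phi\in H^1$ since $\sum_nr_n^{\kappa-2}<\infty$. Moreover,
\[
 \int_{B_{r_n}(x_n)}\phi^2\,dx=r_n^\kappa,\qquad \int_{|x|\ge L_n}\phi^2\,dx\le2r_n^\kappa .
\]
Apply \eqref{flux} with a cutoff which vanishes on $B_{L_n}$ and equals one outside $B_{2L_n}$. We get
\[
 \E\int_{|x|\ge2L_n}|u_0|^2\,dx\le Cr_n^\kappa+CL_n^{-1}\le Cr_n^\kappa .
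\]
Consider the convex weight $a(x)=(r_n^2+|x-x_n|^2)^{1/2}+\omega\cdot x$. We have $|\nabla a|\le2$ everywhere. On $B_{2L_n}$, the gradients of the two terms nearly cancel, and $|\nabla a|\le C/L_n$. Thus $\E\int|\nabla a|^2|u_0|^2\le Cr_n^\kappa$, and $\E[I_a(u_0)]\le Cr_n^{\kappa/2}$ by the Cauchy--Schwarz inequality. The linear term in $a$ does not affect $D_a$, and $I_a(\phi)=0$ because $\phi$ is real. Therefore \eqref{coercive} and \eqref{morineq} give
\[
 h(x_n,r_n)\le Cr_n^{1+\kappa/2}.
\]
Inserting this in \eqref{source} and letting $n\to\infty$, we contradict \eqref{kappa}.
\end{proof}

\section{Compactness of the set of invariant measures and ergodicity}

\begin{Theorem}\label{T4}
In the critical case, the invariant measures form a nonempty, convex, and compact set of probability measures on $H^1$. Each of them satisfies $\int(1+\cE)^k\,d\mu\le C_k$ for all $k\in\mathbb N$.
\end{Theorem}

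\begin{proof}
Let $\mu$ be invariant. By \eqref{lyap},
\[
 \int V_k\wedge R\,d\mu\le\int(e^{-\lambda t}V_k+C_k)\wedge R\,d\mu .
\]
Letting $t\to\infty$ and then $R\to\infty$, we obtain the moment bound. Lemma~\ref{L.tight}(ii) therefore applies to any sequence $\mu^n=\mu^nP_n$ of invariant measures and shows that it is tight. The set is clearly convex. It is nonempty by Theorem~\ref{T2} and closed by the Feller property.
\end{proof}

\begin{Corollary}
In the critical case, $P_t$ has an ergodic invariant measure. Under Assumptions~\ref{A}, the equation \eqref{eq} has a stationary solution whose law is ergodic for the time shifts and which satisfies $\E[\cE(u_0)]<\infty$ if $\lambda>0$.
\end{Corollary}

\begin{proof}
The set in Theorem~\ref{T4} has an extreme point by the Krein--Milman theorem, and extreme invariant measures are ergodic \cite[Proposition~3.2.7]{DZ}.

For the second statement, consider on $\cZ$ the law of the solution from Theorem~\ref{T1}. Its ergodic components are its conditional laws given the shift-invariant $\sigma$-algebra $\mathcal I$. Almost every component satisfies (i) and (ii) of Definition~\ref{D}, and has finite mean energy if $\lambda>0$. Let $g$ be a bounded function of the path on a bounded time interval. The ergodic theorem for the backward shifts shows that $\E[g\,|\,\mathcal I]$ is measurable with respect to $\mathcal F_0=\sigma(u_t:t\le0)$, up to null sets. Such functions are dense in $L^1$, so $\mathcal I\subset\mathcal F_0$ up to null sets. Consequently, for every bounded $\mathcal F_0$-measurable $g_1$ and every bounded Borel $g_2$,
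\[
 \E[g_1\,g_2(w)\,|\,\mathcal I]=\E[g_1\,|\,\mathcal I]\;\E[g_2(\Phi W)].
\]
Letting $g_1$ and $g_2$ run over countable determining families, we see that almost every component satisfies (iii) as well.
\end{proof}

\end{document}
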